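\documentclass[reprint,amsmath,amssymb,aps,prx,onecolumn]{revtex4-2}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sf}{S_{\mathrm{f}}}
\newcommand{\Hl}{H_{\mathrm{lin}}}
\newcommand{\nin}{n_{\mathrm{in}}}
\newcommand{\nout}{n_{\mathrm{out}}}
\newcommand{\hc}{\mathrm{h.c.}}

\begin{document}

\title{Cooperativity limit for nonlinear probes of cavity-dressed vibrations: double-quantum coherence and photon-echo signals of molecular ensembles with controlled error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two-dimensional spectra of vibrational polaritons are usually computed from the eigenstates of a few molecules, or from semiclassical equations whose error is not quantified. We treat $N$ anharmonic molecules, each with an arbitrary phonon bath, in a lossy multimode cavity, and prove that the single-molecule cooperativity $C$ controls both the size of the spectra and the accuracy of the semiclassical theory. In the collective regime $NC\ge1$, every third-order signal, normalized to one photon per pulse, differs by at most $4\times10^4\,C^2$ from the bare molecular response filtered by the linear cavity. The filtered response is at most $16\,C$. These constants do not depend on $N$, the Rabi splitting, the anharmonicity, the phonon temperature and memory, or the pulse shapes and delays. A solvable photon-echo model shows that $16$ cannot be replaced by any number below $2$. A solvable double-quantum model shows that an error of order $C^2$ can persist as $N\to\infty$. The expansion extends, with uniform remainders, to every order in $C$ and to spectroscopies of every order.
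\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Multidimensional infrared spectroscopy separates anharmonic couplings from energy transport by correlating the frequencies at which a molecule is excited and probed \cite{mukamel}. Both photon-echo (PE) and double-quantum coherence (DQC) measurements have been made on vibrations strongly coupled to confined light \cite{xiang,sufrin}. It is still debated how much of such a spectrum reflects modified molecular dynamics, and how much is the bare molecule seen through an optical filter \cite{duan,schwennicke}.

One line of theory works with polariton eigenstates \cite{saurabh}. Debnath \cite{debnath} derived DQC and PE signals for two interacting vibrations and one lossless cavity mode, with secular Redfield relaxation and non-overlapping pulses. That work suggests that the cavity can control vibrational energy redistribution, and leaves cavity decay, extended modes and disorder open. Ribeiro \emph{et al.} \cite{ribeiro} solved the third-order response of $N$ identical damped Kerr oscillators without phonons. They found a large enhancement when the Rabi splitting matches the anharmonic shift. A second line treats the cavity field classically. It gives tractable two-dimensional spectra of large ensembles \cite{reitz1,reitz2} and predicts a related matching rule for DQC signals \cite{sukharev}.

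The semiclassical equations are known to become exact for collective observables as $N\to\infty$ at fixed Rabi splitting and fixed time \cite{mori,carollo}. Corrections have been organized as formal $1/N$ expansions \cite{cute,koner} and as cluster expansions \cite{ying}. To our knowledge, none of these works bounds the error of a third-order signal. Limits on the size of the signal are also restricted to special cases. Jacobs \emph{et al.} \cite{jacobs} bounded the effective Kerr rates of particular level schemes in the perturbative regime, and found that an ensemble can reach the strength available from one emitter.

The present work adds three results, all for the full quantum dynamics with resonant driving, loss and non-Markovian phonons. First, we prove that the semiclassical third-order signal is correct up to an error of order $C^2$, with a universal constant, and we give all higher corrections. Second, we prove a limit on the signal that is proportional to $C$ and independent of $N$. Third, we show that both powers of $C$ are optimal. The semiclassical formula is not new; the error bound, the limit and their optimality are. As in Ref.~\cite{debnath}, the infrared-active quanta are called vibrons and the reservoir modes are called phonons.

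Section~\ref{sec:kinetics} sets up the Hamiltonian, the collective states, the Green's functions and the driving. Section~\ref{sec:signals} states the main results and applies them to the two techniques. Section~\ref{sec:conclusion} discusses their scope. The proofs are in Appendices~\ref{app:vertex}--\ref{app:models}.

\section{Dissipative polariton kinetics in an ensemble}\label{sec:kinetics}

\subsection{Ensemble Hamiltonian}\label{subsec:ham}

We consider $N$ molecules and finitely many cavity modes $a_k$, in the rotating-wave approximation and with $\hbar=1$:
\begin{align}
H_S=\sum_k\omega_k a_k^\dag a_k+\sum_{i=1}^N h_0^{(i)}+\sum_{i=1}^N\sum_k\big(a_k^\dag\mu_k^{(i)}+\hc\big).
\label{eqn:ham}
\end{align}

\emph{Vibrons and phonons---}The leading example of a molecule is that of Ref.~\cite{debnath},
\begin{align}
h_0=\sum_{mn}\big(E_m\delta_{mn}+J_{mn}\big)B_m^\dag B_n+\sum_{mn}U_{mn}B_m^\dag B_n^\dag B_mB_n+\sum_j\omega_j^{(b)}b_j^\dag b_j+\sum_{mj}g^{(b)}_{mj}B_m^\dag B_m(b_j+b_j^\dag).
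\end{align}
We use only two properties. The self-adjoint operator $h_0$ conserves the vibron number $n$, and each molecule starts in a stationary state with $n=0$. That state may be thermal. We purify it to a vector $\psi_0$ and subtract the Hamiltonian of the auxiliary copy, so that $h_0\psi_0=0$. Energies, positions and orientations that are drawn independently for each molecule enter as a conserved label in $\psi_0$; the signal is then the disorder average. No assumption is made about the strength or memory of the phonon coupling.

\emph{Cavity coupling---}Each $\mu_k$ lowers $n$ by one and may depend on the phonons and on the disorder label. We choose $g$ such that
\begin{align}
\sum_k\mu_k^\dag\mu_k\le g^2n .
\label{eqn:g}
\end{align}
For $\mu_k=\sum_m g_{mk}B_m$ one can take $g^2=\sum_{mk}|g_{mk}|^2$.

\emph{Losses---}The cavity leaks into finitely many Markovian ports with jump operators $\sum_kK_{pk}a_k$. Each molecule has finitely many Lindblad jump operators $L_\nu$, which lower $n$ by one and are bounded at fixed $n$. We choose $\kappa,\gamma>0$ such that
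\begin{align}
K^\dag K\ge\kappa,\qquad \sum_\nu L_\nu^\dag L_\nu\ge\gamma n .
\label{eqn:loss}
\end{align}
Thus $1/\gamma$ bounds the vibron lifetime. Dephasing is contained in $h_0$.

\emph{Cooperativity---}We define
\begin{align}
C=\frac{4g^2}{\kappa\gamma},\qquad v=\tfrac12\sqrt C,
\end{align}
and assume $NC\ge1$. For one vibron coupled uniformly to one mode, $NC=\Omega_R^2/\kappa\gamma$, where $\Omega_R=2g\sqrt N$. The assumption then holds whenever the Rabi splitting exceeds the mean of the two decay rates. Since $g$ is only an upper bound, smaller ensembles are covered with $C$ replaced by $1/N$.

\subsection{Collective states}\label{subsec:states}

We represent every port, and every jump operator of every molecule, by a one-way bosonic continuum. The total evolution is then a unitary group \cite{gardiner,hp,gregoratti}. From now on a molecule includes its own continua. Its generator is $h$, and $h\psi_0=0$. Let $n_a$ and $n_v$ count cavity photons and vibrons. Let $\nin$ and $\nout$ count continuum quanta that have not yet arrived and that have left. The excitation number $Q=n_a+n_v+\nin+\nout$ is conserved.

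The state is symmetric in the molecules. It is therefore fixed by the states of the $\hat m$ molecules that are not in $\psi_0$. We describe these as bosons with creation operators $c^\dag(\varphi)$, $\varphi\perp\psi_0$. This is the Holstein--Primakoff representation \cite{holstein}, in the form of Ref.~\cite{lnss}; a related mapping underlies Ref.~\cite{cute}. With $e_k=\mu_k^\dag\psi_0$, it gives the exact identity
\begin{align}
\sum_i\mu_k^{(i)}=\sqrt{(N-\hat m)_+}\;c(e_k)+\hat\mu_k .
\end{align}
Here $(x)_+=\max(x,0)$, and $\hat\mu_k$ is the second quantization of $\mu_k$ compressed to the complement of $\psi_0$. The total generator becomes $H=\Hl+V+W$, with
\begin{align}
\Hl&=H_0+\sqrt N\sum_k\big(a_k^\dag c(e_k)+\hc\big),\qquad
V=\sum_k a_k^\dag\hat\mu_k+\hc,\nonumber\\
W&=\sum_k a_k^\dag\,w(\hat m)\,c(e_k)+\hc,\qquad w(m)=\sqrt{(N-m)_+}-\sqrt N .
\label{eqn:split}
\end{align}
The operator $H_0$ generates the uncoupled evolution, including the losses. The quadratic part $\Hl$ contains the full Rabi splitting and is never expanded. The vertex $V$ describes transitions in molecules that are already disturbed, and $W$ describes depletion of the ground state. We write $W_l$ for $W$ with $w$ replaced by its Taylor term $w_l(m)=\sqrt N\binom{1/2}{l}(-m/N)^l$, $l\ge1$.

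These formulas define $H$ on the whole Fock space, and the physical subspace $\hat m\le N$ is invariant. The total boson number $M$, which is $\hat m$ plus the number of photons in the cavity and the ports, is conserved by $\Hl$, $W$ and $W_l$. The vertex $V$ changes it by one.

\subsection{Green's functions}\label{subsec:gf}

The linear susceptibility of one molecule and the polariton Green's function are the matrices
\begin{align}
\chi_{kl}(\omega)=-i\int_0^\infty dt\,e^{i\omega t}\langle e_k,e^{-iht}e_l\rangle,\qquad
D(\omega)=\Big[\omega-\mathrm{diag}(\omega_k)+\tfrac i2K^\dag K-N\chi(\omega)\Big]^{-1}.
\label{eqn:D}
\end{align}
For the many-body propagators we need only estimates. Put $\Gamma=\kappa n_a+\gamma n_v$ and $\|\Psi\|_2^2=\int_0^T\|\Psi(t)\|^2dt$.

\emph{Lemma 1---}Let $H'$ be $H$ or $\Hl$. Consider a solution of $i\dot\Psi=H'\Psi+\xi$ with excitation number $Q\ge1$ and bounded $\hat m$. Set $\sigma=2\sqrt Q$ and $\rho=4(2Q-1)$. If $\xi=0$, then
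\begin{align}
\|\Gamma^{1/2}\Psi\|_2\le\sigma\|\Psi(0)\| .
\label{eqn:smooth}
\end{align}
If $\Psi(0)=0$ and $\xi$ has no component with $n_a+n_v=0$, then
\begin{align}
\|\Gamma^{1/2}\Psi\|_2\le\rho\,\|\Gamma^{-1/2}\xi\|_2,\qquad
\|\Psi(T)\|\le\sigma\,\|\Gamma^{-1/2}\xi\|_2 .
\label{eqn:retarded}
\end{align}

The proof is in Appendix~\ref{app:diss}. It uses only the fact that quanta leak out, so neither $T$ nor the Rabi splitting appears. Measured against $\Gamma$, the vertex $V$ has size $v$ and $W_l$ has size $v^{2l}$ (Appendix~\ref{app:vertex}). We therefore let $\Psi_0$ evolve under $\Hl$ and define
\begin{align}
i\dot\Psi_k=\Hl\Psi_k+V\Psi_{k-1}+\sum_{1\le l\le k/2}W_l\Psi_{k-2l},\qquad \Psi_k(0)=0\quad(k\ge1).
\label{eqn:recursion}
\end{align}
If the initial state consists of $Q$ photons, $\Psi_k$ contains at most $Q+k$ bosons, whatever the value of $N$.

\subsection{Laser driving and detection}\label{subsec:laser}

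The port fields obey $F_{\mathrm{out}}=F_{\mathrm{in}}-iKa$. The input is a coherent state of amplitude $\sum_j\lambda_j\E_j(t)$, and all other inputs are in the vacuum. Each $\E_j$ is a vector over the ports. It includes the carrier and the delay, and $\int|\E_j|^2dt=1$, so that $|\lambda_j|^2$ is the photon number of the pulse. The pulses may overlap. Heterodyne detection with a normalized mode $\E_s$ gives
\begin{align}
S[s;1,2,3]=\text{coefficient of }\lambda_1\lambda_2\lambda_3^*\text{ in }\int dt\,\E_s^\dag(t)\langle F_{\mathrm{out}}(t)\rangle .
\label{eqn:signal}
\end{align}
A signal $S^{(2q+1)}$ of order $2q+1$ is defined in the same way, with $q+1$ factors $\lambda_j$ and $q$ factors $\lambda_j^*$.

\section{Multidimensional signals}\label{sec:signals}

\subsection{Error bound and cooperativity limit}\label{subsec:main}

In the semiclassical theory \cite{reitz1,reitz2}, one molecule is driven by the classical cavity amplitude, and $N$ times its polarization drives the cavity. At third order the molecule sees the linear fields, and its polarization radiates through the linear Green's function. Define the filtered pulses
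\begin{align}
\alpha_j(\omega)=D(\omega)K^\dag\E_j(\omega)\quad(j=1,2,3),\qquad
\alpha_s(\omega)=D(\omega)^\dag K^\dag\E_s(\omega).
\label{eqn:alpha}
\end{align}
The semiclassical signal is
\begin{align}
\Sf[s;1,2,3]=-iN\int dt\,\alpha_s^\dag(t)P^{(3)}(t).
\label{eqn:filter}
\end{align}
Here $P_k^{(3)}$ is the coefficient of $\lambda_1\lambda_2\lambda_3^*$ in $\langle\mu_k\rangle$ for one molecule outside any cavity, driven by the field $\sum_j\lambda_j\alpha_j$.

\emph{Theorem 1---}For every model of Sec.~\ref{sec:kinetics} with $NC\ge1$, and all normalized pulses,
\begin{align}
|S-\Sf|&\le4\times10^4\,C^2,\label{eqn:error}\\
|\Sf|&\le16\,C .\label{eqn:limit}
\end{align}

\emph{Theorem 2---}For integers $p>q\ge0$ there is a constant $c_{q,p}$, depending on nothing else, such that for $1/N\le C\le1$
\begin{align}
\Big|S^{(2q+1)}-\sum_{l=q}^{p-1}S_l^{(2q+1)}\Big|\le c_{q,p}\,C^p,\qquad
\big|S_l^{(2q+1)}\big|\le c_{q,p}\,C^l\quad(q\le l<p).
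\label{eqn:allorders}
\end{align}
The term $S_l^{(2q+1)}$ is the contribution of total order $2l$ generated by Eq.~\eqref{eqn:recursion}. The first term, $l=q$, is the semiclassical signal.

Equations~\eqref{eqn:error} and \eqref{eqn:allorders} are proved in Appendix~\ref{app:expansion}, and Eq.~\eqref{eqn:limit} in Appendix~\ref{app:pathways}. The limit has a simple reading. A pump photon can excite at most one molecule at a time, and one molecule changes the response of the cavity by an amount of order $C$. Adding molecules helps to absorb the photon but cannot increase either factor. Theorem 2 adds that a signal of order $2q+1$ is at most of order $C^q$.

As an illustration, take $\Omega_R=40$~cm$^{-1}$, $\kappa=10$~cm$^{-1}$, $\gamma=0.04$~cm$^{-1}$ and $N=10^{10}$ uniformly coupled molecules. Then $C=4\times10^{-7}$. The limit \eqref{eqn:limit} is $6.4\times10^{-6}$, and the error \eqref{eqn:error} is a thousand times smaller. Both bounds hold at every set of delays. They therefore also hold for a two-dimensional spectrum computed with any window whose absolute integral is one.

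\subsection{Double-quantum coherence signal}\label{subsec:dqc}

\subsubsection{Theory}

With the pulses numbered in order of arrival, $S_{\mathrm{DQC}}=S[s;1,2,3]$. To display the pathways, define
\begin{align}
X_j^+(t)=\sum_k\alpha_{j,k}(t)\mu_k^\dag,\qquad X_j^-=(X_j^+)^\dag,\qquad
(\G\xi)(t)=-i\int_{-\infty}^tdt'\,e^{-ih(t-t')}\xi(t').
\end{align}
Put $\varphi_j=\G X_j^+\psi_0$ for $j=1,2,3$, and $\varphi_s=\G^\dag X_s^+\psi_0$. Round brackets denote the scalar product integrated over time. Then Eq.~\eqref{eqn:filter} reads
\begin{align}
\Sf=-iN\Big[&(\varphi_s,X_2^+\G X_3^-\varphi_1)+(\varphi_s,X_3^-\G X_2^+\varphi_1)\nonumber\\
&+(\varphi_3,X_s^-\G X_2^+\varphi_1)+(\varphi_3,X_2^+\G^\dag X_s^-\varphi_1)+(1\leftrightarrow2)\Big].
\label{eqn:pathways}
\end{align}
The second and third terms pass through the two-quantum manifold. The first and fourth pass through the zero-quantum manifold. All of them must be kept, because the cavity stores the pulses and mixes their time ordering \cite{reitz1}.

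The two-quantum coherence in Eq.~\eqref{eqn:pathways} evolves with the bare propagator $\G$. Polariton frequencies enter only through the filtered pulses. By Theorem 1, any further dressing of the overtone and combination levels changes the signal by at most $4\times10^4\,C^2$.

\subsubsection{A solvable case}

Take $h_0=\omega_0B^\dag B+UB^\dag B^\dag BB$, $\mu=gB$ and $L=\sqrt\gamma B$. Let the cavity have one mode at $\omega_0$ and one port, with $\kappa=\gamma$. Choose $U=-g\sqrt N$, so that two lower polaritons are resonant with the overtone. This is the enhancement condition of Ref.~\cite{ribeiro}. Use three coincident rising exponential pulses and a decaying exponential detection mode, all matched to the lower polariton. Appendix~\ref{app:models} shows that, as $N\to\infty$ at fixed $g$ and $\gamma$,
\begin{align}
S\to\frac{C(48+C)}{2(16+C)^2},\qquad \Sf\to\frac{3C}{32},\qquad
\Sf-S\to\frac{C^2(80+3C)}{32(16+C)^2}.
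\label{eqn:kerr}
\end{align}
For small $C$ the difference is $5C^2/512$ to leading order, so the power in Eq.~\eqref{eqn:error} is optimal. For large $C$ the exact signal saturates at $1/2$, while the semiclassical one grows without bound. In this family the anharmonicity follows the Rabi splitting, and a large $N$ alone does not justify the semiclassical theory.

\subsection{Photon-echo signal}\label{subsec:pe}

\subsubsection{Theory}

In the echo the first pulse is the conjugated one, so $S_{\mathrm{PE}}=S[s;2,3,1]$. Equation~\eqref{eqn:pathways} applies after this relabeling. Once the filtered pump fields have decayed, the waiting-time evolution in $\Sf$ is that of the bare molecule, with its own phonon-driven transport. The cavity determines which molecular state is prepared and how it is read out. Any cavity-induced change in the subsequent energy redistribution contributes at most $4\times10^4\,C^2$ to the echo, at every waiting time.

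\subsubsection{A solvable case}

Consider a molecule that relaxes into a long-lived ground state with a shifted vibron frequency. The pump is absorbed completely by the ensemble, and the probe detects the one shifted molecule. This is the mechanism of a cavity switch gated by one stored photon \cite{chen}. Appendix~\ref{app:models} shows that $|\Sf|$ can be brought arbitrarily close to $2C$ for any $N$ and $C$ with $NC>1$. Let $S_{\max}(N,C)$ be the supremum of $|S|$ over all molecules, cavities and pulses with these parameters. Theorem 1 then gives
\begin{align}
2C-4\times10^4\,C^2\;\le\;S_{\max}(N,C)\;\le\;16C+4\times10^4\,C^2 .
\label{eqn:twosided}
\end{align}
For small $C$, the largest possible third-order signal is thus determined within a factor of about eight, for every $N>1/C$.

\section{Conclusion}\label{sec:conclusion}

We have obtained DQC and PE signals of molecular ensembles with a proved error, including cavity decay, several modes, disorder, overlapping pulses and non-Markovian phonons. The single-molecule cooperativity sets the largest signal, the accuracy of the semiclassical theory and the size of every correction. Resonance conditions such as that of Ref.~\cite{ribeiro} can raise a signal toward the limit \eqref{eqn:twosided}, but cannot take it beyond.

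The results have limitations. Equation~\eqref{eqn:error} is an absolute bound, and its constant is far from optimal. It gives no relative accuracy for signals below about $10^4C^2$. The parameter $C$ contains the vibron lifetime rather than the linewidth, and it sums over all retained modes, so it can be pessimistic. The single strongly coupled molecule of Ref.~\cite{debnath} has $C\gg1$. Our bounds are not informative there, and Eq.~\eqref{eqn:kerr} shows that the filtered response can indeed fail in that regime.

We also assumed the rotating-wave approximation, Markovian losses and independent molecules. An interacting cluster can be treated as one molecule, with its own $g$. Extended intermolecular interactions, a shared heat bath and direct two-photon couplings \cite{dong} lie outside the model. A measured violation of Theorem 1 would show that one of these assumptions fails. The optimal constant in Eq.~\eqref{eqn:limit}, which lies between $2$ and $16$, remains open.

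\appendix

\section{Bounds on the vertices}\label{app:vertex}

This appendix estimates the vertices of Sec.~\ref{subsec:states}. Each has the form $Y=\sum_ka_k^\dag O_k+\hc$, where $O_k$ acts on the molecules and lowers $n_v$ by one. Such an operator conserves $n_a+n_v$ and vanishes when this number is zero. Write $\|Y\|_\Gamma=\|\Gamma^{-1/2}Y\Gamma^{-1/2}\|$.

Suppose that $\sum_kO_k^\dag O_k\le u^2g^2n_v$ on the states considered. For a state with definite $n_a$ and $n_v$, the commutation relations and the Cauchy--Schwarz inequality give
\begin{align}
\Big\|\sum_ka_k^\dag O_k\Psi\Big\|^2
=\sum_k\|O_k\Psi\|^2+\sum_{kl}\langle a_lO_k\Psi,a_kO_l\Psi\rangle
\le u^2g^2(n_a+1)n_v\|\Psi\|^2 .
\label{eqn:block}
\end{align}
Before the transition $\Gamma\ge\gamma n_v$, and after it $\Gamma\ge\kappa(n_a+1)$. Each weighted block therefore has norm at most $uv$, and $\|Y\|_\Gamma\le2uv$.

For $Q\le2$ the factor 2 can be dropped. If $n_a+n_v=1$, there is only one block. If $n_a+n_v=2$, the operator $Y$ connects $n_a=1$ to $n_a=0$ and $n_a=2$. By Eq.~\eqref{eqn:block}, the squared weighted norms of these two blocks are at most $u^2v^2\kappa/(\kappa+\gamma)$ and $u^2v^2\gamma/(\kappa+\gamma)$. Their sum is $u^2v^2$, so $\|Y\|_\Gamma\le uv$.

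It remains to find $u$ on states with at most $M$ bosons. The operator $\hat\mu_k$ is a sum of at most $M$ one-body terms, and $V$ conserves $\hat m$. The Cauchy--Schwarz inequality and Eq.~\eqref{eqn:g} give $u=\sqrt M$ for $V$. Next,
\begin{align}
\sum_k\ket{e_k}\bra{e_k}\le\sum_k\mu_k^\dag\mu_k\le g^2n ,
\end{align}
so $u=\max_{m\le M-1}|w(m)|$ for $W$, and likewise for its Taylor terms and remainders. For all $m\ge0$,
\begin{align}
|w|\le\frac m{\sqrt N},\qquad |w_1|=\frac m{2\sqrt N},\qquad |w-w_1|\le\frac{m^2}{2N^{3/2}} .
\end{align}
The condition $NC\ge1$ means $N^{-1/2}\le2v$. For $Q\le2$ we obtain
\begin{align}
\|V\|_\Gamma\le\sqrt M\,v,\quad
\|W\|_\Gamma\le2(M-1)v^2,\quad
\|W_1\|_\Gamma\le(M-1)v^2,\quad
\|W-W_1\|_\Gamma\le4(M-1)^2v^4 .
\label{eqn:vertices}
\end{align}
More generally, $\sqrt{(1-x)_+}$ differs from its Taylor polynomial of degree $l-1$ by at most a constant times $x^l$, for all $x\ge0$. Hence, for every $Q$, both $W_l$ and $W-\sum_{l'<l}W_{l'}$ have weighted norm at most $v^{2l}$ times a constant that depends only on $l$ and $M$.

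\section{Dissipation estimates}\label{app:diss}

This appendix proves Lemma 1. The method is the positive-commutator argument of Putnam and Kato \cite{putnam,kato}, applied to
\begin{align}
Z=Q-\nout+\nin=n_a+n_v+2\nin .
\end{align}
At fixed $Q$ we have $0\le Z\le2Q$. On states with $n_a+n_v\ge1$ we have $Z\le2Q-1$.

Consider first one uncoupled molecule. The number $\nin$ decreases at the rate $\sum_\nu\|F_{\mathrm{in},\nu}\Psi\|^2$, and $\nout$ increases at the rate $\sum_\nu\|F_{\mathrm{out},\nu}\Psi\|^2$. The input--output relation \cite{gardiner} is $F_{\mathrm{out},\nu}-F_{\mathrm{in},\nu}=-iL_\nu$. It implies
\begin{align}
\|F_{\mathrm{in},\nu}\Psi\|^2+\|F_{\mathrm{out},\nu}\Psi\|^2\ge\tfrac12\|L_\nu\Psi\|^2 .
\end{align}
The same holds for one photon and the ports. Integrating over time and using Eq.~\eqref{eqn:loss} gives, for $t\ge0$,
\begin{align}
e^{iH_0t}Ze^{-iH_0t}-Z\le-\frac12\int_0^tdt'\,e^{iH_0t'}\Gamma e^{-iH_0t'}
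\label{eqn:monotone}
\end{align}
on the one-boson space. Second quantization preserves this inequality, so it holds on the whole Fock space. Differentiating at $t=0$ yields
\begin{align}
2\,\mathrm{Re}\langle Z\Psi,-iH_0\Psi\rangle\le-\tfrac12\|\Gamma^{1/2}\Psi\|^2
\label{eqn:form}
\end{align}
on the domain of $H_0$, at fixed $Q$.

The operator $H$ leaves the spaces $\hat m\le m_0$ invariant for every $m_0\ge N$, and $\Hl$ leaves the spaces $M\le M_0$ invariant. On these spaces, at fixed $Q$, the difference $H'-H_0$ is bounded and symmetric. It conserves $n_a+n_v$ and $\nin$, so it commutes with $Z$. Equation~\eqref{eqn:form} therefore holds with $H'$ in place of $H_0$. For differentiable sources and initial states in the domain,
\begin{align}
\frac d{dt}\langle\Psi,Z\Psi\rangle\le-\tfrac12\|\Gamma^{1/2}\Psi\|^2+2(2Q-1)\|\Gamma^{1/2}\Psi\|\,\|\Gamma^{-1/2}\xi\| .
\end{align}
We have used that $Z$ commutes with $\Gamma$ and that $\xi$ lies in the range of $\Gamma$.

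For $\xi=0$, integration and $0\le Z\le2Q$ give Eq.~\eqref{eqn:smooth}. For $\Psi(0)=0$, integration and the Cauchy--Schwarz inequality give the first part of Eq.~\eqref{eqn:retarded}. For the second part, take any unit vector $\Phi$ and apply Eq.~\eqref{eqn:smooth} to $e^{iH'T}\Phi$:
\begin{align}
|\langle\Phi,\Psi(T)\rangle|\le\int_0^Tdt\,\|\Gamma^{1/2}e^{iH'(T-t)}\Phi\|\,\|\Gamma^{-1/2}\xi(t)\|\le\sigma\|\Gamma^{-1/2}\xi\|_2 .
\end{align}
General sources and initial states follow by density.

\section{Expansion of the signal}\label{app:expansion}

This appendix proves Eq.~\eqref{eqn:error} and Theorem 2. Expansions in the space of excitations are known from the theory of Bose gases \cite{bossmann}. Here Lemma 1 makes the remainders uniform in time and in the collective coupling. We take all pulses to be supported in $(0,T)$. The bounds do not depend on $T$, so general pulses follow by continuity.

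\emph{Matrix elements---}Let $x_j$ be the incoming one-photon state of pulse $j$ at time zero, and let $A_s$ annihilate the detected mode at time $T$. Set $\hat A=e^{iHT}A_se^{-iHT}$. For an input coherent state of amplitude $x=\sum_j\lambda_jx_j$,
\begin{align}
\langle\hat A\rangle=e^{-\|x\|^2}\sum_{r\ge0}\frac{\bra{x^r}\hat A\ket{x^{r+1}}}{r!\,(r+1)!},
\label{eqn:coherent}
\end{align}
where $\ket{x^r}$ is obtained by applying the creation operator of $x$ to the vacuum $r$ times. A signal of order $2q+1$ is thus a fixed finite combination of overlaps and of matrix elements with $Q\le q+1$. In particular,
\begin{align}
S=\bra{x_3}\hat A\ket{x_1x_2}-\langle x_3,x_1\rangle\bra0\hat A\ket{x_2}-\langle x_3,x_2\rangle\bra0\hat A\ket{x_1}.
\label{eqn:Sfock}
\end{align}
The norm of $A_s$ at excitation number $Q$ is at most $\sqrt Q$, and $\|\ket{x_1x_2}\|\le\sqrt2$. Hence $|S|\le4$.

\emph{Remainders---}Let $\Psi$ be the exact evolution of a normalized $Q$-photon state. The difference $\Delta_k=\Psi-\sum_{j<k}\Psi_j$ vanishes at $t=0$ and obeys $i\dot\Delta_k=H\Delta_k+\zeta_k$, with
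\begin{align}
\zeta_k=V\Psi_{k-1}+\sum_{j<k}\Big(W-\sum_{2l<k-j}W_l\Big)\Psi_j .
\label{eqn:zeta}
\end{align}
The vertices act only on the states $\Psi_j$, which contain at most $Q+j$ bosons. Induction on Eq.~\eqref{eqn:recursion}, with Lemma 1 for $\Hl$ and Appendix~\ref{app:vertex}, bounds $\|\Gamma^{1/2}\Psi_j\|_2$ and $\|\Psi_j(T)\|$ by a constant times $v^j$. Lemma 1 for $H$ then bounds $\|\Delta_k(T)\|$ by a constant times $v^k$. For $C\le1$, these constants depend only on $Q$ and on the order.

Insert the expansions of the bra $\Phi$ and the ket $\Psi$ into each matrix element. The terms $\langle\Phi_i(T),A_s\Psi_j(T)\rangle$ with $i+j$ odd vanish, because only $V$ changes the parity of $M$. Collect the terms with $i+j=2l$ into $S_l^{(2q+1)}$, and truncate at $k=2p$. This proves Eq.~\eqref{eqn:allorders}, except that the sum still starts at $l=0$.

\emph{The leading term---}Assign order $1$ to $V$ and order $2l$ to $W_l$. A vertex of order $k$ is a polynomial of degree $k+2$ in the creation and annihilation operators. The part of $\hat A$ of total order $k$ is a sum of time-ordered nested commutators of the vertices with $A_s$, in the interaction picture of $\Hl$. These identities hold on states with finitely many bosons.

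A commutator with a vertex of order $k'$ raises the degree by at most $k'$. The part of order $k$ therefore has degree at most $k+1$, and so does its expectation in a coherent state. It follows that $S_l^{(2q+1)}=0$ for $l<q$. For $l=q$ only the top degree contributes. That part has exactly one contraction per commutator, so it is obtained by replacing commutators with Poisson brackets, as in the classical limit of Ref.~\cite{hepp}. Thus $S_q^{(2q+1)}$ is the term of degree $2q+1$ in the solution of Hamilton's equations for Eq.~\eqref{eqn:split}, with the operators $a$ and $c$ replaced by amplitudes $\alpha$ and $\eta$.

We now identify these equations. Put $y=(1-\|\eta\|^2/N)^{1/2}$ and $X^+=\sum_k\alpha_k\mu_k^\dag$, with $X^-=(X^+)^\dag$. Let $X_\perp$ be $X^++X^-$ compressed to the complement of $\psi_0$. The classical light--matter energy is $2\sqrt N\,y\,\mathrm{Re}\langle\psi_0,X^-\eta\rangle+\langle\eta,X_\perp\eta\rangle$, which gives
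\begin{align}
i\dot\eta=(h+X_\perp)\eta+\sqrt N\,y\,X^+\psi_0-\vartheta\,\eta,\qquad
\vartheta=\frac{\mathrm{Re}\langle\psi_0,X^-\eta\rangle}{\sqrt N\,y}.
\end{align}
This is equivalent to $i\dot\psi=(h+X^++X^--\vartheta)\psi$ for the unit vector $\psi=y\psi_0+\eta/\sqrt N$. The real number $\vartheta$ only fixes a phase. The source in the equation for $\alpha_k$ is
\begin{align}
\sqrt N\,y\langle e_k,\eta\rangle+\langle\eta,\mu_k\eta\rangle=N\langle\psi,\mu_k\psi\rangle .
\end{align}
These are the semiclassical equations, which completes the proof of Theorem 2.

Phase symmetry excludes even orders in $\alpha$. At third order, the equations give $\alpha^{(3)}(\omega)=ND(\omega)P^{(3)}(\omega)$ and the output $-iK\alpha^{(3)}$. Projection on $\E_s$ yields Eq.~\eqref{eqn:filter}, so $S_1^{(3)}=\Sf$.

\emph{The constant in Eq.~\eqref{eqn:error}---}If $v>0.055$, then $C>0.0121$. Using Eq.~\eqref{eqn:limit}, which is proved independently below, we get $|S-\Sf|\le4+16C\le4\times10^4C^2$. Assume therefore that $v\le0.055$, and take $k=4$:
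\begin{align}
\zeta_4=V\Psi_3+W(\Psi_2+\Psi_3)+(W-W_1)(\Psi_0+\Psi_1).
\end{align}
By Eq.~\eqref{eqn:vertices} and Lemma 1, the sources of $\Psi_1,\Psi_2,\Psi_3$ and $\Delta_4$ have weighted norms $\|\Gamma^{-1/2}\cdot\|_2$ at most $\sigma z_kv^k$, $k=1,\dots,4$, where
\begin{align}
z_1&=\sqrt Q,\qquad z_2=\rho\sqrt{Q+1}\,z_1+Q-1,\qquad z_3=\rho\sqrt{Q+2}\,z_2+\rho Qz_1,\nonumber\\
z_4&=\rho\sqrt{Q+3}\,z_3+2\rho(Q+1)z_2+4(Q-1)^2+v\big[2\rho(Q+2)z_3+4\rho Q^2z_1\big].
\end{align}
The norms at time $T$ are at most $\sigma^2z_kv^k$. Rounding upward gives
\begin{align}
\begin{array}{c|cc|cccc}
Q&\sigma^2&\rho&\|\Psi_1\|/v&\|\Psi_2\|/v^2&\|\Psi_3\|/v^3&\|\Delta_4\|/v^4\\\hline
1&4&4&4&23&173&1980\\
2&8&12&12&244&6110&214000
\end{array}
\end{align}
In the first matrix element of Eq.~\eqref{eqn:Sfock}, the bra has $Q=1$ and the ket has $Q=2$. After the terms with $i+j\le3$ are removed, three kinds of terms remain:
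\begin{itemize}
\item the exact bra with the remainder of the ket;
\item the remainder of the bra with the truncated ket, whose norm is at most $1+214000v^4<3$;
\item the terms $(i,j)=(1,3),(2,2),(3,1),(3,3)$.
\end{itemize}
The norms of $A_s$ and $\ket{x_1x_2}$ contribute a factor 2. Each of the other two matrix elements leaves an error of at most $1980v^4$. Altogether,
\begin{align}
\frac{|S-\Sf|}{v^4}\le2\big[214000+3\cdot1980+4\cdot6110+23\cdot244+173\cdot12+173\cdot6110\,v^2\big]+2\cdot1980<5.2\times10^5 .
\end{align}
Since $v^4=C^2/16$, Eq.~\eqref{eqn:error} follows.

\section{Bounds on the pathways}\label{app:pathways}

This appendix derives Eqs.~\eqref{eqn:pathways} and \eqref{eqn:limit}. Time norms now extend over the whole axis.

Expand the state of the driven molecule as $\psi^{(r+1)}=\G(X^++X^-)\psi^{(r)}$, starting from $\psi_0$. Since $X^-\psi_0=0$, the third-order part of $(\psi,X_s^-\psi)$ is
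\begin{align}
(\psi_0,X_s^-\psi^{(3)})+(\psi^{(1)},X_s^-\psi^{(2)})+(\psi^{(2)},X_s^-\psi^{(1)}).
\end{align}
Selecting $\lambda_1\lambda_2\lambda_3^*$ gives Eq.~\eqref{eqn:pathways}. The first term here produces the first two pathways.

The linear equations for $\alpha_j$ and $\varphi_j$ imply the energy balance
\begin{align}
\frac d{dt}\big(|\alpha_j|^2+N\|\varphi_j\|^2\big)=|\E_j|^2-|\E_j-iK\alpha_j|^2 .
\end{align}
Hence $N\|\varphi_j(t)\|^2\le1$ and $\|\E_j-iK\alpha_j\|_2\le1$. The norm of $\varphi_j$ includes the part that has already decayed, which tends to $\int dt\sum_\nu\|L_\nu\varphi_j\|^2$. With Eq.~\eqref{eqn:loss} we find
\begin{align}
\|\alpha_j\|_2\le\frac2{\sqrt\kappa},\qquad
\sup_t\|\varphi_j(t)\|\le\frac1{\sqrt N},\qquad
\|n^{1/2}\varphi_j\|_2\le\frac1{\sqrt{N\gamma}} .
\end{align}
The pair $(\alpha_s,\varphi_s)$ solves the adjoint equations, and the same argument run backward in time gives the same bounds.

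Equation~\eqref{eqn:g} implies $\|X_i^-\varphi\|\le g|\alpha_i|\,\|n^{1/2}\varphi\|$. By taking adjoints, it also implies $\|n^{-1/2}X_i^+\varphi\|\le g|\alpha_i|\,\|\varphi\|$. For any labels $i$ and $j$, therefore,
\begin{align}
\int dt\,\|X_i^-\varphi_j\|\le\sqrt{C/N},\qquad
\|n^{-1/2}X_i^+\varphi_j\|_2\le\sqrt{\gamma C/N}.
\label{eqn:legs}
\end{align}

\emph{First and fourth pathways---}The first equals $(X_2^-\varphi_s,\G X_3^-\varphi_1)$. The kernel of $\G$ has norm one, so the first bound in Eq.~\eqref{eqn:legs} limits this term to $C/N$. The fourth is bounded in the same way.

\emph{Second pathway---}This equals $(X_3^+\varphi_s,\G X_2^+\varphi_1)$. The left vector contains no outgoing quanta and the right vector no incoming ones. Only the component with $n=2$ and empty continua contributes. Its amplitude decays at a rate of at least $\gamma$, so $\G$ has norm at most $1/\gamma$ on it. The term is at most $(1/\gamma)\cdot2\gamma C/N=2C/N$.

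\emph{Third pathway---}Put $\xi=X_2^+\varphi_1$ and $\phi=\G\xi$. There are no incoming quanta, so
\begin{align}
\frac d{dt}\langle\phi,n\phi\rangle=-\sum_\nu\|L_\nu\phi\|^2+2\,\mathrm{Im}\langle n\phi,\xi\rangle .
\end{align}
Integration, with $n\le2$, gives $\gamma\|n^{1/2}\phi\|_2\le4\|n^{-1/2}\xi\|_2$. The term $(X_s^+\varphi_3,\phi)$ is therefore at most $(4/\gamma)\cdot\gamma C/N=4C/N$.

Including the exchanged terms, $|\Sf|\le2(1+2+4+1)C=16C$.

\section{The two solvable models}\label{app:models}

\emph{Kerr vibrons---}The finite-$N$ scattering matrix of this model was obtained in Ref.~\cite{ribeiro}. We rederive the case needed for Eq.~\eqref{eqn:kerr}. Put $G=g\sqrt N$. The equations for $\langle a\rangle$ and for the bright amplitude $\beta=\sqrt N\langle B\rangle$ are linear, apart from a source $2U\sqrt N\langle B^\dag BB\rangle$ in the second. Quantum jumps feed the density-matrix block between $Q=2$ and $Q=1$ only beyond third order. At third order, $\langle B^\dag BB\rangle$ is thus the product of the first-order $\langle B^\dag\rangle$ and the second-order $\langle BB\rangle$.

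The linear bright amplitudes are
\begin{align}
\beta_j(\omega)=\frac{\sqrt\gamma\,G\,\E_j(\omega)}{(\omega-\omega_0+i\gamma/2)^2-G^2}\qquad(j=1,2,3),
\end{align}
and $\beta_s$ is given by the same formula with the denominator conjugated.

On symmetric two-quantum states, the anharmonicity is $2U\ket f\bra f$, where $\ket f=N^{-1/2}\sum_i\ket{2_i}$. The state $\ket f$ has weight $1-1/N$ on dark pairs. The remaining weight $1/N$ is divided as $\frac14:\frac12:\frac14$ among the three polariton pairs. With $\tilde\Omega=\Omega-2\omega_0+i\gamma$, its harmonic Green's function is
\begin{align}
\Lambda(\Omega)=\frac1{\tilde\Omega}\Big[1+\frac{2g^2}{\tilde\Omega^2-4G^2}\Big].
\end{align}
The harmonic value of the $\lambda_1\lambda_2$ coefficient of $\langle BB\rangle$ is $2\beta_1\beta_2/N$. The rank-one perturbation divides its Fourier transform by $1-2U\Lambda$. Hence, exactly,
\begin{align}
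S=-i\int\frac{d\Omega}{2\pi}\,\big[(\beta_s\beta_3)(\Omega)\big]^*\,\mathcal T(\Omega)\,(\beta_1\beta_2)(\Omega),\qquad
\mathcal T=\frac{4U/N}{1-2U\Lambda},
\end{align}
where the products are taken in time before the Fourier transform. The filtered signal follows on replacing $\Lambda$ by its single-molecule value $1/\tilde\Omega$.

Set $U=-G$, and write $\delta=\Omega-2(\omega_0-G)$ and $z=\delta+i\gamma$. As $N\to\infty$ at fixed $g$ and $\delta$,
\begin{align}
\mathcal T\to\frac{8g^2z}{z^2-g^2},\qquad \mathcal T_{\mathrm f}\to\frac{8g^2}{z}.
\end{align}
Both are bounded by $4G/N+8g^2/\gamma$, because $\mathcal T=(4U/N)(1+2U\Lambda_U)$, where the full Green's function of $\ket f$ obeys $|\Lambda_U|\le1/\gamma$.

In the frame rotating at $\omega_0-G$, take $\E_{1,2,3}=\sqrt\gamma\,e^{\gamma t/2}\theta(-t)$ and $\E_s=\sqrt\gamma\,e^{-\gamma t/2}\theta(t)$. The upper-polariton contribution to $\beta_j$ tends to zero, both uniformly and in mean square. This leaves $\beta_{1,2,3}\to\frac i2e^{-\gamma|t|/2}$ and $\beta_s\to-\frac i2e^{-\gamma|t|/2}$. Dominated convergence and the residue at $\delta=i\gamma$ give
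\begin{align}
S\to\frac i{16}\int\frac{d\delta}{2\pi}\Big(\frac{2\gamma}{\delta^2+\gamma^2}\Big)^2\frac{8g^2z}{z^2-g^2}
=\frac{g^2(12\gamma^2+g^2)}{2(4\gamma^2+g^2)^2},\qquad
\Sf\to\frac{3g^2}{8\gamma^2}.
\end{align}
Substituting $C=4g^2/\gamma^2$ yields Eq.~\eqref{eqn:kerr}.

\emph{A vibron with a slow coordinate---}Take four states $\ket{n,r}$, with $n=0,1$ and $r=\mathrm A,\mathrm B$. Let $\psi_0=\ket{0,\mathrm A}$ and
\begin{align}
h_0=\sum_r\omega_r\ket{1,r}\bra{1,r},\qquad
\mu=g\sum_r\ket{0,r}\bra{1,r},\qquad
L_r=\sqrt\gamma\,\ket{0,\mathrm B}\bra{1,r}.
\end{align}
The susceptibilities of the two ground states are $\chi_r=g^2/(\omega-\omega_r+i\gamma/2)$. The cavity has one mode at $\omega_c$ and one port, with $\kappa>\gamma$. Its reflection amplitude is $1-i\kappa D$.

Use two identical narrowband pump pulses at $\omega_p$. After a long waiting time, use a narrowband probe at $\omega'$, equal to the detection mode. If the pump is absorbed with probability $\mathcal A$, it moves a population $\mathcal A/N$ per molecule from A to B. In the limit of long waiting time, followed by the narrowband limit, Eq.~\eqref{eqn:filter} gives
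\begin{align}
\Sf\to-i\mathcal A\,\kappa D(\omega')^2\big[\chi_{\mathrm B}(\omega')-\chi_{\mathrm A}(\omega')\big].
\label{eqn:shelving}
\end{align}

Fix $N$ and $C$ with $NC>1$. Put $d=\frac\gamma2\sqrt{NC-1}$, and choose $\omega_p=\omega_{\mathrm A}+d$ and $\omega_c=\omega_p-\kappa d/\gamma$. Substitution shows that the reflection vanishes at $\omega_p$, so $\mathcal A=1$.

The function $\mathrm{Re}\,D^{-1}$ is positive at $\omega_c$ and negative far below it. Choose $\omega'<\omega_c$ at one of its zeros, and set $\omega_{\mathrm B}=\omega'$. Then $|\omega'-\omega_{\mathrm A}|>(\kappa/\gamma-1)d$, and
\begin{align}
\frac\kappa2\le|D(\omega')|^{-1}\le\frac\kappa2\Big[1+\frac{NC}{NC-1}\frac{\gamma^2}{(\kappa-\gamma)^2}\Big],\qquad
\chi_{\mathrm B}=-\frac{2ig^2}\gamma,\qquad
\Big|\frac{\chi_{\mathrm A}}{\chi_{\mathrm B}}\Big|\le\frac{\gamma}{(\kappa-\gamma)\sqrt{NC-1}} .
\end{align}
As $\kappa/\gamma\to\infty$ at fixed $C$, the modulus of Eq.~\eqref{eqn:shelving} tends to $8g^2/\kappa\gamma=2C$. Together with Theorem 1, this proves Eq.~\eqref{eqn:twosided}.

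\begin{thebibliography}{99}
\bibitem{mukamel} S. Mukamel, \emph{Principles of Nonlinear Optical Spectroscopy} (Oxford University Press, 1995).
\bibitem{xiang} B. Xiang \emph{et al.}, Proc. Natl. Acad. Sci. USA \textbf{115}, 4845 (2018).
\bibitem{sufrin} S. Sufrin, B. Cohn, and L. Chuntonov, Nanophotonics \textbf{13}, 2523 (2024).
\bibitem{duan} R. Duan, J. N. Mastron, Y. Song, and K. J. Kubarych, Isolating polaritonic 2D-IR transmission spectra, arXiv:2110.00073.
\bibitem{schwennicke} K. Schwennicke \emph{et al.}, When do molecular polaritons behave like optical filters?, arXiv:2408.05036.
\bibitem{saurabh} P. Saurabh and S. Mukamel, J. Chem. Phys. \textbf{144}, 124115 (2016).
\bibitem{debnath} A. Debnath, Coherent nonlinear optical probe for cavity-dressed vibrational mode mixing: multidimensional double-quantum coherence and photon-echo spectroscopy, arXiv:2504.17907.
\bibitem{ribeiro} R. F. Ribeiro, J. A. Campos-Gonzalez-Angulo, N. C. Giebink, W. Xiong, and J. Yuen-Zhou, Phys. Rev. A \textbf{103}, 063111 (2021); arXiv:2006.08519.
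\bibitem{reitz1} M. Reitz, A. Koner, and J. Yuen-Zhou, Nonlinear semiclassical spectroscopy of ultrafast molecular polariton dynamics, arXiv:2410.16630.
\bibitem{reitz2} M. Reitz, H. Bhakta, W. Xiong, and J. Yuen-Zhou, Multidimensional semiclassical single- and double-quantum spectroscopy of anharmonic molecular polaritons, arXiv:2604.21158.
\bibitem{sukharev} M. Sukharev, Universal scaling and many-body resurrection of polaritonic double-quantum coherences, arXiv:2604.03423.
\bibitem{mori} T. Mori, Exactness of the mean-field dynamics in optical cavity systems, arXiv:1212.6726.
\bibitem{carollo} F. Carollo and I. Lesanovsky, Phys. Rev. Lett. \textbf{126}, 230601 (2021).
\bibitem{cute} J. B. P\'erez-S\'anchez, A. Koner, S. Raghavan-Chitra, and J. Yuen-Zhou, CUT-E as a $1/N$ expansion for multiscale molecular polariton dynamics, arXiv:2410.14175.
\bibitem{koner} A. Koner and J. Yuen-Zhou, Hidden nonlinear optical susceptibilities in linear polaritonic spectra, arXiv:2411.09039.
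\bibitem{ying} W. Ying and A. Nitzan, Excitation density controlled regimes of collective light--matter dynamics, arXiv:2605.24227.
\bibitem{jacobs} K. Jacobs, S. Krastanov, M. Heuck, and D. R. Englund, Quantum theory of single-photon nonlinearities generated by ensembles of emitters, arXiv:2307.01375.
\bibitem{gardiner} C. W. Gardiner and M. J. Collett, Phys. Rev. A \textbf{31}, 3761 (1985).
\bibitem{hp} R. L. Hudson and K. R. Parthasarathy, Commun. Math. Phys. \textbf{93}, 301 (1984).
\bibitem{gregoratti} M. Gregoratti, Commun. Math. Phys. \textbf{222}, 181 (2001).
\bibitem{holstein} T. Holstein and H. Primakoff, Phys. Rev. \textbf{58}, 1098 (1940).
\bibitem{lnss} M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej, Commun. Pure Appl. Math. \textbf{68}, 413 (2015).
\bibitem{chen} W. Chen \emph{et al.}, Science \textbf{341}, 768 (2013).
\bibitem{dong} L. Dong, A. J. Shah, P. Kirton, H. Alaeian, and S. Felicetti, Collective enhancement of photon blockade via two-photon interactions, arXiv:2511.11506.
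\bibitem{putnam} C. R. Putnam, \emph{Commutation Properties of Hilbert Space Operators and Related Topics} (Springer, 1967).
\bibitem{kato} T. Kato, Studia Math. \textbf{31}, 535 (1968).
\bibitem{bossmann} L. Bo{\ss}mann, S. Petrat, P. Pickl, and A. Soffer, Pure Appl. Anal. \textbf{3}, 677 (2021).
\bibitem{hepp} K. Hepp, Commun. Math. Phys. \textbf{35}, 265 (1974).
\end{thebibliography}

\end{document}
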